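\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Kcal}{\mathcal K}
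\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Xt}{\widetilde X}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Almost integral Chow rings of $\Mbar_{g,n}$ up to genus seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Chow ring of $\Mbar_{g,n}$, with the primes up to $g+1$ inverted, for $g=2$, $n\leq 9$ and for $3\leq g\leq 7$, $2g+n\leq 14$. It is spanned by decorated strata and is isomorphic to singular cohomology. A class vanishes exactly when its intersection numbers do, together with certain residues attached to cyclic covers of the line with three branch points. The main tool is a patching theorem for smooth projective Deligne--Mumford stacks, which detects torsion classes on the inertia stack.
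\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Since Mumford's computation in genus two \cite{Mum}, the rational Chow ring of $\Mbar_{g,n}$ has been found for a growing set of pairs with $g\geq2$. Canning and Larson \cite{CL} proved that it is tautological, and isomorphic to cohomology, when
\begin{equation}\label{eq:range}\tag{$\star$}
g=2\text{ and }n\leq 9,\qquad\text{or}\qquad 3\leq g\leq 7\text{ and }2g+n\leq 14.
\end{equation}
Intersection numbers then determine the ring. They do not see torsion, and much less is known with finer coefficients. The integral Chow ring was computed in genus zero by Keel \cite{Keel}, and in genus one for $n\leq 6$ by Battistella and Di Lorenzo \cite{BDL2}. To our knowledge, only three of the thirty-five pairs in \eqref{eq:range} have been treated: $\Mbar_2$ \cite{Lar,DLV} and $\Mbar_{2,1}$ \cite{DLPV} over $\ZZ$, and $\Mbar_3$ over $\ZZ[\frac16]$ \cite{Per}.

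In this paper we treat all thirty-five, with coefficients in
\[\Lambda_g=\ZZ\big[\tfrac{1}{(g+1)!}\big].\]
This ring is $\ZZ[\frac16]$ for $g=2,3$, it is $\ZZ[\frac1{30}]$ for $g=4,5$, and it is $\ZZ[\frac1{210}]$ for $g=6,7$.

A \emph{decorated stratum} is a class $\xi_{\Gamma*}\theta$, where $\xi_\Gamma$ is the gluing map of a stable graph and $\theta$ is a monomial in the $\psi$, $\kappa$ and $\lambda$ classes of its vertices. For a prime $g+1<p\leq 2g+1$, a \emph{$p$-sector} $s$ is a way of attaching markings and nodes to the ramification points of a curve $y^p=u^a(1-u)^b$; see Definition \ref{def:sector}. There are finitely many of them. Each gives a morphism
\[\iota_s\colon B\mu_p\times M_s\longrightarrow\Mbar_{g,n},\]
where $M_s$ is a product of smaller stacks of stable curves. The Chow ring of the source is $A^*(M_s)[t]/(pt)$. For a homogeneous class $\alpha$ on $\Mbar_{g,n}$ and a class $\beta$ on $M_s$, we define the \emph{residue}
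\[\langle\alpha,\beta\rangle_s=\int_{M_s}(\iota_s^*\alpha)|_{t=1}\cdot\beta\ \in\ \FF_p.\]

\begin{theorem*}
Let $(g,n)$ be as in \eqref{eq:range}, and take coefficients in $\Lambda_g$.
\begin{enumerate}
\item The Chow ring $A^*(\Mbar_{g,n})$ is spanned by decorated strata, and $\Mbar_{g,n}$ has the Chow--K\"unneth generation property.
\item A homogeneous class $\alpha$ is zero if and only if
\begin{align*}
\textstyle\int_{\Mbar_{g,n}}\alpha\cdot\beta&=0&&\text{for every decorated stratum $\beta$ of $\Mbar_{g,n}$, and}\\
\langle\alpha,\beta\rangle_s&=0&&\text{for every sector $s$ and every decorated stratum $\beta$ of $M_s$.}
\end{align*}
\item The cycle class map $A^*(\Mbar_{g,n})\to H^*(\Mbar_{g,n},\Lambda_g)$ is an isomorphism.
\item The torsion subgroup has exponent exactly $\prod_{g+1<p\leq 2g+1}p$. In particular, neither the integral Chow ring nor the integral cohomology has $p$-torsion for $p>2g+1$.
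\end{enumerate}
\end{theorem*}

Products of decorated strata, and all the numbers in (2), are computed by finite combinatorial rules (Section \ref{sec:residues}). The theorem therefore presents the Chow ring as the quotient of the algebra of decorated strata by the kernel of an explicit linear map. The rational Chow ring is determined in \cite{CL} in the same sense. We do not extract a short list of relations, and we do not determine the ring at the primes $p\leq g+1$.

\subsection{Strategy of proof}
Generators come from a stratification. The difficulty with relations is that the excision sequence is not exact on the left. In \cite{DLV,DLPV,Per,BDL2} this is overcome by passing to Artin stacks whose strata have positive-dimensional stabilisers. The method needs those stacks to be smooth, and this already fails for the enlargement used in genus one when $n\geq7$.

We prove a different patching result, Theorem \ref{thm:patch}. Let $X$ be a smooth projective Deligne--Mumford stack with the Chow--K\"unneth generation property at $p$. Suppose that the Sylow $p$-subgroups of its stabilisers have order at most $p$, and are generically trivial. Then a $p$-primary torsion class on $X$ is zero as soon as it vanishes on the components of order $p$ of the inertia stack. After passing to a flag bundle, a single weighted blow-up turns $X$ into a root stack over a stack $W$ with no $p$-torsion in its stabilisers. The class descends to $W$, where a decomposition of the diagonal kills it.

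For $\Mbar_{g,n}$ the hypothesis on stabilisers holds when $p>g+1$, and the relevant components of the inertia stack are covered by the sectors. It remains to prove part (1) over $\Lambda_g$. This does not follow from the rational statement, and we prove it directly.

\subsection{Relation to previous work}
The range \eqref{eq:range}, and the plan of reaching the boundary through Chow--K\"unneth generation, are due to Canning and Larson \cite{CL}; for the property itself see \cite{Tot,BS}. The projective models in Section \ref{sec:open} are classical. They were used for rational Chow rings in \cite{Bel,PV,CL789,CL}, and our task is to keep control of the denominators. Integral results for the open stacks include those of Bishop on $\Mcal_{1,n\leq10}$ and $\Mcal_3$ \cite{Bis1,Bis2}.

The argument with the diagonal goes back to Bloch and Srinivas \cite{BlS}. Our weighted blow-up is a simple instance of destackification in the sense of Bergh \cite{Ber}. Its Chow ring is given by the formula of Arena and Obinna \cite{AO}, which was applied to genus one curves in \cite{BDL1}. The inertia stack of $\Mbar_{2,n}$ was described by Pagani \cite{Pag}.

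\subsection{Organization of the paper}
Section \ref{sec:aut} classifies the automorphisms of order $p>g+1$. Section \ref{sec:open} finds generators for the stacks of smooth curves. Section \ref{sec:patch}, which is independent of the geometry of curves, proves the patching theorem. In Section \ref{sec:main} we deduce the main theorem and study the additive structure and Mumford's relation.

\subsection{Conventions}
We work over $\CC$. A stack is a quotient of an algebraic space of finite type by a linear algebraic group. Its Chow groups \cite{EG} and its cohomology are the equivariant ones. A separated Deligne--Mumford stack is \emph{projective} if its coarse space is. We write $I_pX$ for the stack of points $x$ of $X$ with an embedding $\mu_p\hookrightarrow\Aut(x)$.

The bundle $\PP V$ parametrises rank one quotients of $V$. The universal curve is $\pi$, its dualising sheaf is $\omega$, its markings are $x_1,\dots,x_n$, and $\EE=\pi_*\omega$.

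\section{Stable curves with an automorphism of large prime order}\label{sec:aut}
Fix $g\geq2$ and a prime $p>g+1$, and put $h=(p-1)/2$.

\subsection{Automorphisms}
\begin{lemma}\label{lem:graph}
A stable graph $\Gamma$ of genus at most $g$ has no automorphism of order $p$.
\end{lemma}
\begin{proof}
Suppose $\sigma^p=1$. Replace the genus of each vertex by as many loops, and extend $\sigma$ to them. Since $b_1(\Gamma)<p-1$, the action on $H_1(\Gamma,\QQ)$ is trivial. Since $p$ is odd, no edge is reversed. By the Lefschetz formula, the fixed subgraph has the Euler characteristic of $\Gamma$. Hence $\sigma$ moves the same number $m$ of vertices and of edges. A vertex that moves has no legs, so it has at least three half-edges, all on edges that move. Thus $3m\leq 2m$ and $m=0$.
\end{proof}

\begin{lemma}\label{lem:aut}
Let $C$ be a stable pointed curve of genus at most $g$. An automorphism of $C$ of order $p$ acts nontrivially on exactly one component. The normalisation $F$ of that component has genus $h$, and the quotient map is a cover of $\PP^1$ with three branch points. Moreover, $p^2$ does not divide $|\Aut(C)|$.
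\end{lemma}
\begin{proof}
The dual graph is fixed by Lemma \ref{lem:graph}. Let $F$ be the normalisation of a component with nontrivial action, with $r$ fixed points and quotient of genus $g'$. Then
\[2g(F)-2=p(2g'-2)+r(p-1),\qquad g(F)\leq p-2,\qquad r\neq1.\]
So $(g',r)$ is $(0,2)$, $(1,0)$ or $(0,3)$. All special points are fixed, so the first two cases contradict stability. In the third, $g(F)=h$. There is at most one component of genus $h$, because $2h>g$.

It follows that a nontrivial $p$-subgroup of $\Aut(C)$ acts faithfully on $F$, hence on $H^1(F,\ZZ)=\ZZ^{p-1}$. By Minkowski's bound it has order $p$.
\end{proof}

\subsection{Sectors}
\begin{definition}\label{def:sector}
A \emph{$p$-sector} $s$ of $\Mbar_{g,n}$ consists of:
\begin{itemize}
\item the smooth projective model $F$ of $y^p=u^a(1-u)^b$, with $\mu_p$ acting on $y$, where $a$, $b$ and $c=-a-b$ are nonzero modulo $p$;
\item a stable graph $\Gamma$ of type $(g,n)$, with a vertex $v_0$ of genus $h$ that meets every edge;
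\item an injection of the half-edges at $v_0$, legs included, into the three fixed points of $F$.
\end{itemize}
We set $M_s=\prod_{v\neq v_0}\Mbar_{g_v,n_v}$. Gluing defines $\iota_s\colon B\mu_p\times M_s\to\Mbar_{g,n}$.
\end{definition}

\begin{proposition}\label{prop:sectors}
Each $\iota_s$ lifts to a finite \'etale morphism, of degree dividing $6$, onto a connected component of $I_p\Mbar_{g,n}$. Every component arises in this way. The stabilisers of $M_s$ have order prime to $p$.
\end{proposition}
\begin{proof}
The lifts are proper and representable, and they are jointly surjective by Lemma \ref{lem:aut}. The target is smooth, and its tangent space consists of the $\mu_p$-invariant first-order deformations. The pointed curve $F$ has none. The weights of $\mu_p$ on the tangent lines at the fixed points are $a^{-1},b^{-1},c^{-1}$. Neither these nor their pairwise sums vanish modulo $p$, so no node on $F$ can be smoothed equivariantly. Hence the lifts are \'etale.

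A fibre is a torsor under the group of symmetries of the sector modulo $\mu_p$. Every edge meets $v_0$, so this group acts faithfully on the three fixed points. Finally $g_v\leq g-h<h$ for $v\neq v_0$, and the last claim follows from Lemma \ref{lem:aut}.
\end{proof}

\section{Geometry of the open substack parametrising smooth curves}\label{sec:open}

\subsection{Universal generation}
Fix a ring of coefficients $\Lambda\subseteq\QQ$. A subset $S\subseteq A_*(X)$ \emph{generates universally} if, for every stack $Y$, the classes $\alpha\times\beta$ with $\alpha\in S$ and $\beta\in A_*(Y)$ span $A_*(X\times Y)$. The stack $X$ has the \emph{Chow--K\"unneth generation property} (CKgP) if such a subset exists.

\begin{lemma}\label{lem:ck}
\leavevmode
\begin{enumerate}
\item Universal generators of a closed substack, together with lifts of universal generators of its complement, generate universally.
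\item Universal generators pull back to universal generators along open embeddings, and along torsors under vector bundles or tori. The same holds for a Grassmann bundle, after multiplying by the monomials in the Chern classes of its tautological bundle.
\item Let $X'\to X$ be proper and representable. Suppose that the fibre over every field-valued point has a zero-cycle whose degree is a unit in $\Lambda$. Then universal generators push forward to universal generators.
\item Chern monomials generate universally on $B\GL_r$. Exterior products of universal generators generate universally.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1), (2) and (4) follow from excision, homotopy invariance and the Grassmann bundle formula. For (3), approximate $X\times Y$ by an algebraic space. Applying the hypothesis at the generic point of a subvariety shows that a unit multiple of its class is a pushforward.
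\end{proof}

We call a stack \emph{elementary} if it is obtained from a product of stacks $B\GL_r$ by the operations in (2). Its \emph{defining bundles} are the standard bundles of the factors and the tautological bundles of the Grassmann bundles. Their Chern monomials generate universally.

We build elementary stacks by choosing an ambient variety, then points on it, then equations vanishing at these points. Three remarks apply throughout.
\begin{itemize}
\item We tacitly restrict to the open locus where the points impose independent conditions and the result is a smooth pointed curve of the required type. This curve carries polarisations $\OO(1)$ that are prescribed only fibre by fibre. The moduli stack we want is the torus torsor of isomorphisms with the prescribed line bundles.
\item If the curve is a complete intersection in the ambient variety, adjunction at $x_1$ expresses the product of the lines spanned by its equations through $\psi_1$ and the other defining bundles.
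\item If $C$ lies on a rational surface, then $H^0(\OO(C))\to H^0(\OO_C(C))$ is onto. So $m$ points of $C$ impose independent conditions whenever
\begin{equation}\label{eq:indep}
m\leq C^2-2g(C)+1.
\end{equation}
\end{itemize}

\subsection{$g=1$}
\begin{proposition}\label{prop:g1}
Let $(\ZZ/2)^r$ act on $\Mcal_{1,n}$ by $r$ disjoint transpositions, where $2r<n$ and $n-r\leq10$. Over $\ZZ[\frac16]$, the fundamental class of $[\Mcal_{1,n}/(\ZZ/2)^r]$ generates universally.
\end{proposition}
\begin{proof}
Let $\Ecal^m$ be the $m$-th fibre power of the universal elliptic curve. We claim that products of divisor classes generate universally for $m\leq9$. For $m=0$ this follows from the Weierstrass form.

For $m\geq1$, identify $\Ecal^m$ with the stack of genus one curves with points $x_1,\dots,x_m$ and a divisor class $H$ of degree $3$. The origin is $x_1$, and the coordinates are $H-3x_1$ and $x_i-x_1$. Consider the divisors $x_i=x_j$ and, if $m=9$, the divisor $3H\sim\sum x_i$. Each is the kernel of a primitive linear form in the coordinates, hence a direct factor isomorphic to $\Ecal^{m-1}$. Its line bundles extend to $\Ecal^m$, so by induction it contributes only products of divisor classes.

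On the complement, the points impose independent conditions on cubics in $\PP H^0(H)$. The complement is therefore elementary. The only defining bundle of rank greater than one is $H^0(H)$, and vanishing to order $1$ and $2$ at $x_1$ filters it by line bundles. This proves the claim.

The map $\Sym^2\Ecal\to\Ecal$ is a projective bundle. So $[\Mcal_{1,n}/(\ZZ/2)^r]$ is open in a tower of projective bundles over $\Ecal^{n-r-1}$, and products of divisor classes generate universally on it. These divisor classes vanish over $\ZZ[\frac16]$, because $\Pic(\Mcal_{1,n})=\ZZ/12$ \cite{FV}.
\end{proof}

The rest of the section proves the following.
\begin{proposition}\label{prop:open}
Let $2\leq g\leq7$ and $n\leq\max(1,14-2g)$. Over $\Lambda_g$, the monomials in $\psi$, $\kappa$ and $\lambda$ classes generate universally on $\Mcal_{g,n}$.
\end{proposition}
Since $2g-2$ is a unit, Lemma \ref{lem:ck}(3) reduces $n=0$ to $n=1$. We assume $n\geq1$ from now on.

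\subsection{Special linear series}
Let $\Ccal^m$ be the $m$-th fibre power of the universal curve over $\Mcal_g$. A class on an open substack of $\Ccal^m$ is \emph{tautological} if it is a polynomial over $\Lambda_g$ in the $\psi$, $\kappa$, $\lambda$ classes and the diagonals. The usual rules for pushing such classes forward along projections have integer coefficients.

By Pappas \cite[Corollary 2.3]{Pap}, Grothendieck--Riemann--Roch for a family of curves holds in codimension $j$ once the primes up to $j+2$ are inverted. In particular,
\begin{equation}\label{eq:pappas}
c_j(\pi_*\omega^2)\text{ is tautological if $g\geq4$, $j\leq 3$, or if $g\geq6$, $j\leq8$.}
\end{equation}

For $g\geq3$ we remove from $\Mcal_{g,n}$, in this order, the curves with a $g^r_d$ of the following types:
\[g^1_2\ \ (g\geq3),\qquad g^1_3\ \ (g\geq5),\qquad g^2_5\ \ (g=6),\qquad g^1_4\ \ (g=7).\]
We call the remaining curves \emph{general}.

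Fix one of these types. Let $\Ucal\subseteq\Mcal_{g,n}$ be the complement of the earlier loci, and let $\Gcal\to\Ucal$ be the proper morphism parametrising series $g^r_d$. Over $\Ucal$ these series are complete and base point free, and the $g^2_5$ is very ample. The corresponding maps to $\PP^r$ are unobstructed, so $\Gcal$ is smooth of the expected dimension. Let $L$ be the universal line bundle, trivialised along $x_1$, and put $V=\pi_*L$.

Let $S\subseteq A^*(\Gcal)$ be the subalgebra generated by the $\psi_i$ and the Chern classes of
\[\EE,\qquad V,\qquad x_i^*L,\qquad \pi_*(\omega\otimes L^{-1}).\]
For $d=4$ we also include the classes $c_1,\dots,c_4$ of $\pi_*\omega^2$ and $\pi_*(\omega^2\otimes L^{-1})$.

\begin{lemma}\label{lem:push}
Every class in $S$ pushes forward to a tautological class on $\Ucal$.
\end{lemma}
\begin{proof}
On $\Ucal\times_{\Mcal_g}\Ccal^d$, let $Q=z_1+\dots+z_d$ be the sum of the new points. Let $\Dcal$ be the locus where $\EE\to\pi_*(\omega|_Q)$ has rank at most $d-r$, with its determinantal structure. It is a finite flat cover, of degree $d!$, of the $\PP^r$-bundle of divisors over $\Gcal$ \cite[Chapter XXI]{ACG}. It has the expected codimension, so its class is tautological by Porteous' formula.

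On $\Dcal$, the bundle $L$ is $\OO(Q)$ twisted by $x_1^*\OO(-Q)$, and there is an exact sequence
\[0\to\OO\to\pi_*\OO(Q)\to\pi_*\big(\OO(Q)|_{z_1+\dots+z_r}\big)\to0.\]
Together with the sequences $0\to\omega^k(-Q)\to\omega^k\to\omega^k|_Q\to0$ and Serre duality, this shows that any $\gamma\in S$ pulls back on $\Dcal$ to the restriction of a tautological class $\gamma'$.

The class $\psi_{z_1}\cdots\psi_{z_r}$ has degree $(d-r)!\,(2g-2)^r$ on the fibres of $\Dcal\to\Gcal$, which is a unit. So, up to a unit, $\gamma$ has the same pushforward to $\Ucal$ as $\gamma'\psi_{z_1}\cdots\psi_{z_r}[\Dcal]$.
\end{proof}

\begin{lemma}\label{lem:fibres}
The morphism from $\Gcal$ to its image satisfies the hypothesis of Lemma \ref{lem:ck}(3).
\end{lemma}
\begin{proof}
For $d\neq4$ the series is unique. Let $C$ have genus $7$ and gonality $4$. If $C$ is a double cover of a genus one curve $E$, the Castelnuovo--Severi inequality shows that the cover is unique and that every $g^1_4$ comes from $\Pic^2(E)$. The sixth roots of the branch divisor class form a zero-cycle of degree $36$.

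Otherwise we claim that there are at most three pencils, which suffices. Two distinct pencils $L_1,L_2$ map $C$ birationally into a smooth quadric surface, and $h^0(L_1L_2)=4$ by Clifford's theorem. Let $L_3$ be a pencil with $L_1L_2L_3\neq\omega$. Then $h^0(L_1L_2L_3)=6$, and the base point free pencil trick gives $h^0(L_1L_2L_3^{-1})\geq 8-6$. So a general divisor of $|L_3|$ spans a four-secant line. Such a line lies on the quadric, and $L_3$ is $L_1$ or $L_2$.
\end{proof}

By Lemmas \ref{lem:ck}, \ref{lem:push} and \ref{lem:fibres}, three things remain. We must show that $S$ generates universally on each $\Gcal$, and prove Proposition \ref{prop:open} for $g=2$ and for the locus of general curves.

\subsection{Hyperelliptic curves and $g=2$}
Let $d=2$. We allow $g=2$, in which case $\Gcal=\Mcal_{2,n}$ and $S$ consists of tautological classes. For $i<j$, the divisor where $x_i$ and $x_j$ are conjugate is the degeneracy locus of $V\to x_i^*L\oplus x_j^*L$, so its class is in $S$. Forgetting $x_j$ identifies it with an open substack of the stack with $n-1$ markings. By induction on $n$, we may remove all these divisors.

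Suppose $n\leq2g+3$. Choose $V$, a line $N$, distinct points $u_i\in\PP V$, and elements $y_i$ in the fibres of $\OO(g+1)\otimes N$ at these points. Then choose a square-free form $\phi\in\Sym^{2g+2}V\otimes N^2$ with $\phi(u_i)=y_i^2$. These data form an elementary stack and describe the pointed curve $y^2=\phi$. Since $\omega=L^{g-1}\otimes\det V\otimes N$, the Chern classes of all defining bundles lie in $S$.

This leaves $g=2$ and $8\leq n\leq10$. As no two markings are conjugate, $M=\OO(x_1+x_2+x_3)$ is a base point free pencil. The pair $(\omega,M)$ embeds $C$ in $\PP\EE\times\PP(\pi_*M)$ with bidegree $(3,2)$, and $C^2=12$. Choose the two projective lines, two points $x_1,x_2$ with the same second coordinate, and points $x_4,\dots,x_n$. Then choose a curve through these $n-1\leq9$ points, which impose independent conditions by \eqref{eq:indep}. The point $x_3$ is the residual point in the fibre through $x_1$ and $x_2$. The stack is thus elementary. Each $x_i^*M$ is trivial or has class $-\psi_i$, and $\pi_*M$ is an extension of $x_1^*M$ by $\OO$. So $S$ generates universally.

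\subsection{Plane quintics and trigonal curves}
For $d=5$, choose $V$, the points in $\PP V$, and a quintic through them. By \eqref{eq:indep} the stack $\Gcal$ is elementary, and $S$ generates universally.

For $d=3,4$, let $f\colon C\to\PP V$ be the cover and put $\Fcal=\ker(f_*\omega\to\omega_{\PP V})$. This bundle is globally generated, of rank $d-1$ and degree $g-d+1$. The curve embeds in $\PP\Fcal$ with $\OO(1)|_C=\omega$ \cite{CE}. There is a canonical resolution
\begin{equation}\label{eq:res}
0\to A\otimes\OO(-1)\to\EE\otimes\OO\to\Fcal\to0,\qquad A=\pi_*(\omega\otimes L^{-1})\otimes\det V.
\end{equation}
Any globally generated bundle $\Fcal$ on $\PP V$ has such a resolution, with $H^0(\Fcal)$ and $H^0(\Fcal(-1))\otimes\det V$ in place of $\EE$ and $A$. Those of given rank and degree therefore form an elementary stack, open in $\Hom(A,\EE\otimes V)$; see \cite{BV}.

For $d=3$ the curve is a divisor in the surface $\PP\Fcal$, with $C^2=3g+6$. Choose $V$, $\Fcal$, the points in $\PP\Fcal$, and the divisor. Again \eqref{eq:indep} shows that $\Gcal$ is elementary, and $S$ generates universally.

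\subsection{Tetragonal curves of genus seven}
Here $n=1$. By \cite{CE}, the curve is the zero scheme in $\PP\Fcal$ of the bundle of conics
\[\Qcal=\ker(\Sym^2\Fcal\twoheadrightarrow f_*\omega^2),\]
of rank $2$ and degree $2$. By Petri's theorem the canonical curve is an intersection of quadrics. So $\Qcal$ is generically generated by sections, hence globally generated, and its summands have degree at most $2$. By Clifford's theorem, $h^0(\Fcal^\vee)=h^0(L^2)-3\leq1$. Thus $\Fcal$ has at most one trivial summand.

On the open locus where it has none, $\Qcal^\vee\otimes\Sym^2\Fcal$ is globally generated and has no $H^1$. Choose $V$, $\Fcal$, $\Qcal$, a point of $\PP\Fcal$, and a map $\Qcal\to\Sym^2\Fcal$ whose conics vanish at that point. This shows that the open locus is elementary. The new defining bundles $H^0(\Qcal)$ and $H^0(\Qcal(-1))$ have ranks $4$ and $2$. Their Chern classes lie in $S$, by \eqref{eq:res} and the definition of $\Qcal$.

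For the closed locus, let $N$ be the tautological quotient on $\PP\EE\to\Gcal$. Let $\Gcal'$ be the zero scheme of the induced map $A\to N\otimes V$, a section of a bundle of rank $8$. It parametrises quotients $\Fcal\to N\otimes\OO$, and maps bijectively onto the closed locus.

The composite $\Qcal\to N^2\otimes\OO$ is nonzero on every fibre, since $C$ contains no section of $\PP\Fcal\to\PP V$. As $\Qcal$ is globally generated, it is onto. So $C$ is disjoint from the section $\PP N$. Put $\Kcal=\ker(\Sym^2\Fcal\to N^2\otimes\OO)$. Over any base, giving $\Qcal$ now amounts to giving two lines
\[\ell_1\subseteq H^0(\Kcal(-2)),\qquad \ell_2\subseteq H^0(\Sym^2\Fcal)/(\ell_1\otimes\Sym^2V),\]
the second of which maps isomorphically to $N^2$.

The kernel of $\Fcal\to N\otimes\OO$ is ample. Hence $H^1(\Kcal(-2))=0$, and $H^0(\Kcal(-2))$ has no base points outside $\PP N$. Choose in turn $(V,\Fcal\to N\otimes\OO)$, the marking, $\ell_1$ and $\ell_2$. This shows that $\Gcal'$ is elementary, and in particular smooth.

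To find its dimension, ignore the marking. The first choice forms a stack of dimension $-15$, the lines vary in $\PP^{10}$ and $\PP^{18}$, and the torus torsor adds $2$. The total is $15$, against $17$ for $\Gcal$. So $\Gcal'$ has codimension $8$ in $\PP\EE$, and its class is $c_8(A^\vee\otimes V\otimes N)$.

By adjunction and $\ell_2\simeq N^2$, the polynomials in $c_1(N)$ over $S$ generate universally on $\Gcal'$. By the projective bundle formula, their pushforwards to $\Gcal$ lie in $S$. Hence $S$ generates universally on $\Gcal$.

\subsection{General curves}
For $g\geq3$, the group $\Pic(\Mcal_{g,n})$ is generated by $\lambda_1$ and the $\psi_i$ \cite{AC}. So every line bundle on an open substack has tautological class, and only defining bundles of higher rank need attention.

\subsubsection*{$g=3$}
Choose $\EE$, the points in $\PP\EE$, and a quartic through them. The stack is elementary by \eqref{eq:indep}.

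\subsubsection*{$g=4$}
The markings impose independent conditions on quadrics and cubics in $\PP\EE$ as soon as $H^1(\omega^2(-\sum x_i))=0$. This fails only when $n=6$ and $\sum x_i$ is a canonical divisor. Away from that locus, choose the points, a quadric, and a cubic modulo the quadric.

The exceptional locus is the degeneracy scheme of $\EE\to\bigoplus x_i^*\omega$. It is \'etale over the bundle of lines $\ell\subseteq\EE$, hence smooth of the expected codimension $3$, and its class is tautological. To parametrise it, choose $\ell$, five points in the corresponding plane, and a quadric and a cubic through them. The sixth point is residual. This stack is elementary. The two equation lines are pulled back from the non-hyperelliptic locus of $\Mcal_4$, and $\ell\simeq x_1^*\omega^2$ since the zero at $x_1$ is simple. So the exceptional locus contributes tautological classes.

\subsubsection*{$g=5$}
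Choose $\EE$, the $n\leq4$ points, and a net of quadrics through them. The conditions are independent because $\omega^2(-\sum x_i)$ is nonspecial. The net is the kernel of $\Sym^2\EE\twoheadrightarrow\pi_*\omega^2$, so \eqref{eq:pappas} applies to it.

\subsubsection*{$g=6$}
We use \cite[Section 2]{DK}. General curves, with a line bundle isomorphic to $\omega$, form a groupoid equivalent to that of the following data, subject to their defining a smooth curve:
\begin{itemize}
\item vector spaces $\EE$, $V_5$, $\ell$ of dimensions $6,5,1$, with an isomorphism $\det V_5\simeq\ell^2$;
\item a linear map $\mu\colon\ell\otimes\EE^\vee\to\bigwedge^2V_5$, whose Pl\"ucker quadrics embed $V_5$ in $\Sym^2\EE$;
\item a six-dimensional space $V_5\subset V_6\subset\Sym^2\EE$, which cuts out the curve.
\end{itemize}
Bielliptic curves are included. The map $\mu$ sends each point of $C$ to a two-dimensional subspace of $V_5$. This subspace is the fibre of the kernel of $V_6\otimes\OO\twoheadrightarrow N^\vee_{C/\PP\EE}(2)$.

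After the first item, choose $n\leq2$ distinct lines $W_i\subset\EE^\vee$ and two-dimensional subspaces $U_i\subset V_5$. Then choose $\mu$ mapping $\ell\otimes W_i$ onto $\bigwedge^2U_i$, and a quadric through the points modulo $V_5$. We obtain a connected elementary stack. Its morphism to the general locus of $\Mcal_{6,n}$ is an equivalence on $\CC$-points, hence an isomorphism by Zariski's main theorem. The Chern classes of $V_6$ are tautological by \eqref{eq:pappas}. So are those of $V_5$ and, by the conormal sequence, those of the $U_i$.

\subsubsection*{$g=7$}
Let $\Sigma\subset\PP^{15}$ be the spinor tenfold, and let $G\subset\GL_{16}$ be generated by $\mathrm{Spin}_{10}$ and the scalars. By Mukai \cite{Muk}, see also \cite{CL789}, the general curves are the transverse sections $\Sigma\cap\PP^6$, and an isomorphism between two of them is induced by a unique element of $G/\Gm$. As before, the general locus of $\Mcal_{7,1}$ is therefore a $\Gm$-torsor over an open substack of a Grassmann bundle over $[\Sigma/G]=BP$. Here $P$ is a parabolic subgroup.

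A Levi subgroup $P_0\subset P$ has derived group $\mathrm{SL}_5$, which acts on the normal space of $\Sigma$ by a standard representation. So $P_0=\GL_5\times_{\Gm}P_0^{\mathrm{ab}}$, and $BP_0$ is elementary. Its defining bundles are this normal space and line bundles. The affine bundle $BP_0\to BP$ induces isomorphisms on Chow groups after any base change, so the same classes generate universally on $BP$. On the moduli stack, the normal space is $x_1^*N_{C/\PP\EE}$, whose Chern classes are polynomials in $\psi_1$ and the $\lambda_j$. The same is true of the tautological bundle of the Grassmann bundle.

\medskip
This completes the proof of Proposition \ref{prop:open}.

\section{Patching along the inertia stack}\label{sec:patch}
In this section $p$ is any prime, and all coefficients are in $\ZZ_{(p)}$.

\begin{theorem}\label{thm:patch}
Let $X$ be a smooth connected projective Deligne--Mumford stack with the CKgP. Suppose that the generic stabiliser has order prime to $p$, and that no stabiliser has order divisible by $p^2$.
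\begin{enumerate}
\item A torsion class in $A^*(X)$ whose pullback to $I_pX$ vanishes is zero.
\item If $I_pX$ also has the CKgP, then $\cl\colon A^*(X)\to H^*(X)$ is an isomorphism.
\end{enumerate}
\end{theorem}

\subsection{Stabilisers of order prime to $p$}
\begin{lemma}\label{lem:diag}
Let $W$ be a smooth projective Deligne--Mumford stack whose stabilisers have order prime to $p$. Then $\int_W$ takes values in $\ZZ_{(p)}$, and the following hold.
\begin{enumerate}
\item Let $\iota\colon D\hookrightarrow W$ be a smooth divisor whose complement has the CKgP. A torsion class $w\in A^*(W)$ with $\iota^*w=0$ is zero.
\item If $W$ has the CKgP, then $A^*(W)$ is free of finite rank, its intersection pairing is perfect, and its cycle class map is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $W$ connected. We first find a smooth projective scheme $W'$ and a morphism $u\colon W'\to W$ with $u_*[W']=e[W]$ and $p\nmid e$. Let $V$ be a vector bundle on which all stabilisers act faithfully. Take $m>\dim W$, and let $r$ be the relative dimension of $\PP((V\oplus\OO)^{\oplus m})$. In this projective bundle, the points with nontrivial stabiliser form a locus of dimension less than $r$. For a suitable $k$ prime to $p$, a twist of $\OO(k)$ by a line bundle from $W$ descends to a very ample bundle on the coarse space. The intersection $W'$ of $r$ general members is then a smooth scheme, and $e=k^r$. In particular $\int_W=e^{-1}\int_{W'}u^*$ is integral.

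In case (1), the CKgP and excision give
\[\Delta_*1=\sum a_j\times b_j+(\mathrm{id}\times\iota)_*\epsilon\qquad\text{in }A^*(W\times W).\]
Multiplying by $1\times w$ removes the last term. Now pull back to $W\times W'$, push forward to $W$, and divide by $e$. The result is
\begin{equation}\label{eq:diag}
w=\sum\Big(\int_Wb_jw\Big)a_j .
\end{equation}
If $w$ is torsion, the integrals vanish. In case (2) we may take $D$ empty, and \eqref{eq:diag} holds for every class $w$, in Chow and in cohomology. All three assertions follow.
\end{proof}

\subsection{Weighted blow-ups}
We recall the formulas of \cite[Theorems 3.12 and 5.5, Section 6]{AO}, which pass to quotient stacks by approximation. Let $f\colon\Xt\to X$ be the weighted blow-up of a smooth stack along a smooth centre $i\colon Z\hookrightarrow X$. Let the normal weights be $a_1,\dots,a_c$, with corresponding Chern roots $n_1,\dots,n_c$. Write $j\colon E\hookrightarrow\Xt$ for the exceptional divisor, and put $t=-j^*[E]$ and $P(t)=\prod(a_kt+n_k)$. Then $A^*(E)=A^*(Z)[t]/(P)$, and the sequence
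\begin{equation}\label{eq:key}
A^*(Z)\xrightarrow{\ \left(\frac{P(t)-P(0)}{t},\,-i_*\right)\ }A^*(E)\oplus A^*(X)\xrightarrow{\ j_*+f^*\ }A^*(\Xt)\to0
\end{equation}
is exact. A disconnected centre is treated one component at a time. If the weights are prime to $p$, the leading coefficient of $P$ is a unit, and \eqref{eq:key} gives
\begin{equation}\label{eq:split}
A^*(\Xt)\simeq A^*(X)\oplus\bigoplus_{k=0}^{c-2}A^*(Z)\,t^k .
\end{equation}
The $p$-th root stack along a smooth divisor is the case $c=1$, $a_1=p$.

\begin{lemma}\label{lem:destack}
In the setting of Theorem \ref{thm:patch}, suppose that all stabilisers act faithfully on a sum of line bundles $L_1\oplus\dots\oplus L_r$. Then there is a union $Z$ of components of $I_pX$ which embeds in $X$, and there are morphisms
\[X\xleftarrow{\ f\ }\Xt\xrightarrow{\ \rho\ }W\]
with the following properties. The map $f$ is a weighted blow-up of $Z$ with weights less than $p$. The stack $W$ is smooth and projective, with stabilisers of order prime to $p$. The map $\rho$ is the $p$-th root stack along a smooth divisor $D$, and it has the same exceptional divisor $E$ as $f$.
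\end{lemma}
\begin{proof}
The stabilisers are abelian, so each has at most one subgroup of order $p$. The weights of $\mu_p$ on the $L_k$ are locally constant on $I_pX$ and not all zero. Hence $\Aut(\mu_p)$ permutes the components of $I_pX$ freely. Let $Z$ contain one component from each orbit. The map $Z\to X$ is finite, unramified, injective on points and bijective on stabilisers, so it is a closed embedding. Its image is the locus where $p$ divides the order of the stabiliser.

Near a point of $Z$ with stabiliser $G$, choose a chart with coordinates $u_1,\dots,u_m$ that diagonalise $G$. Let $a_k\in\{0,\dots,p-1\}$ be the weight of $\mu_p$ on $u_k$. Number the coordinates so that $a_k\neq0$ exactly for $k\leq c$. Then $Z=\{u_1=\dots=u_c=0\}$, and $c\geq1$. Let $J_l$ be the ideal generated by the monomials of weighted degree at least $l$.

An eigenfunction of weight $a\in\{1,\dots,p-1\}$ involves only monomials of weighted degree congruent to $a$, so it lies in $J_a$. Therefore $J_l$ is generated by the products of such eigenfunctions whose weights add up to at least $l$. This description does not use coordinates, so the ideals glue. They define $f$.

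Locally, $\Xt$ is the quotient by $\Gm\times G$ of
\[\{(u',s):(u'_1,\dots,u'_c)\neq0\},\qquad u_k=s^{a_k}u'_k.\]
Here $\Gm$ has weight $a_k$ on $u'_k$ and weight $-1$ on $s$, while $G$ acts on $u'$ as on $u$ and fixes $s$. Suppose that $(\tau,\zeta)$ has $p$-power order and fixes a point. Then $(\tau\zeta)^{a_k}=1$ for some $k\leq c$, so $\tau=\zeta^{-1}$. The element $(\zeta^{-1},\zeta)$ fixes $u'$ and multiplies $s$ by $\zeta$. Thus the Sylow $p$-subgroup of a stabiliser of $\Xt$ is trivial outside $E$, and along $E$ it is generated by a pseudo-reflection of order $p$.

Write $\Xt=[Y/T]$, where $Y$ is the torus torsor attached to $L_1,\dots,L_r,\OO(E)$. It is a smooth separated algebraic space. By the previous paragraph, $Y/T[p]$ is smooth, and $[Y/T[p]]$ is its $p$-th root stack along a smooth divisor. Set $W=\big[(Y/T[p])\big/(T/T[p])\big]$. It has the same coarse space as $\Xt$, and its stabilisers are those of $\Xt$ modulo their Sylow $p$-subgroups.
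\end{proof}

\subsection{Proof of Theorem \ref{thm:patch}}
Let $X'$ be the full flag bundle of a vector bundle on which all stabilisers act faithfully. The components of $I_pX'$ are products of flag bundles of eigenbundles over components of $I_pX$. So the hypotheses pass from $X$ to $X'$. The conclusions pass back, since pullback to $X'$ has a left inverse compatible with cycle classes. The stabilisers of $X'$ act faithfully on the sum of the tautological line bundles. We may therefore assume that Lemma \ref{lem:destack} applies to $X$. The stack
\[U=X\smallsetminus Z=\Xt\smallsetminus E=W\smallsetminus D\]
has the CKgP. Let $\iota\colon D\hookrightarrow W$ be the inclusion and put $\delta=\iota^*[D]$, so that $A^*(E)=A^*(D)[t]/(pt+\delta)$.

\smallskip
\emph{Claim. If $\beta\in A^*(\Xt)$ and $j^*\beta=0$, then $\beta=\rho^*w$ for a class $w$ with $\iota^*w=0$.}

By \eqref{eq:key} for $\rho$, we can write $\beta=\rho^*w_0+j_*\gamma$ with $\gamma\in A^*(D)[t]$. The hypothesis says that
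\[\iota^*w_0-t\gamma=(pt+\delta)(\eta+t\eta')\qquad\text{in }A^*(D)[t],\]
for some $\eta\in A^*(D)$ and $\eta'\in A^*(D)[t]$. Hence $\iota^*w_0=\delta\eta$, and $\gamma=-p\eta$ in $A^*(E)$. By \eqref{eq:key} again, $j_*(p\eta)=\rho^*\iota_*\eta$. The class $w=w_0-\iota_*\eta$ proves the claim.

\smallskip
\emph{Part (1).} Let $\alpha$ be a torsion class that vanishes on $I_pX$, hence on $Z$. By the claim, $f^*\alpha=\rho^*w$ with $\iota^*w=0$. The class $w$ is torsion, because $\rho^*$ is a rational isomorphism. Lemma \ref{lem:diag}(1) gives $w=0$, and \eqref{eq:split} gives $\alpha=0$.

\smallskip
\emph{Part (2).} Now $Z$ has the CKgP. So does $E$, which is open in a tower of affine bundles over $Z\times B\Gm$. For any stack $Y$, we have $A_*(E\times Y)=A_*(D\times Y)[t]/(pt+\delta)$. Setting $t=0$ shows that exterior products span $A_*(D\times Y)$ modulo $\delta$. By induction on the codimension they span it. Hence $D$ has the CKgP, and so does $W$. Lemma \ref{lem:diag}(2) applies to both.

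The Gysin sequences give
\[H^*(E)=H^*(Z)[t]/(P)=H^*(D)[t]/(pt+\delta),\]
since $P$ has unit leading coefficient and $H^*(D)$ is torsion-free. In particular $A^*(E)\simeq H^*(E)$.

Suppose $\cl(\alpha)=0$. Then $j^*f^*\alpha=0$, so $f^*\alpha=\rho^*w$ by the claim. The class $\cl(w)$ is torsion, so $w=0$ and $\alpha=0$. This proves injectivity.

The pairs $(X,Z)$, $(\Xt,E)$ and $(W,D)$ have the same relative cohomology, namely the compactly supported cohomology of the coarse space of $U$. So there are long exact sequences
\begin{gather*}
\cdots\to H^*(W)\to H^*(\Xt)\oplus H^*(D)\to H^*(E)\to\cdots,\\
\cdots\to H^*(X)\to H^*(\Xt)\oplus H^*(Z)\to H^*(E)\to\cdots.
\end{gather*}
Since $j^*j_*\gamma=-t\gamma$, both maps to $H^*(E)$ are onto. By the first sequence, $H^*(\Xt)=\rho^*H^*(W)+j_*H^*(E)$, so all of it is algebraic. By the second, and because $H^*(Z)\to H^*(E)$ is injective, $f^*$ is injective in cohomology.

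Let $y\in H^*(X)$. By \eqref{eq:split} we can write
\[f^*y=\cl\Big(f^*\alpha+j_*\sum_{k\leq c-2}z_kt^k\Big).\]
Restrict to $E$, and use that $1,t,\dots,t^{c-1}$ is a basis of $H^*(E)$ over $H^*(Z)$. We find $\cl(z_k)=0$ for every $k$. Hence $y=\cl(\alpha)$. \qed

\section{The almost integral Chow ring of $\Mbar_{g,n}$}\label{sec:main}

\subsection{Generators and relations}
We put $\Lambda_0=\Lambda_1=\ZZ[\frac16]$.
\begin{proposition}\label{prop:gens}
Suppose that $(g,n)$ satisfies \eqref{eq:range}, or that $2g+n\leq12$. Over $\Lambda_g$, the decorated strata generate universally on $\Mbar_{g,n}$.
\end{proposition}
\begin{proof}
The stack is stratified by the quotients $[\Mcal_\Gamma/\Aut\Gamma]$, where $\Mcal_\Gamma=\prod\Mcal_{g_v,n_v}$. By Lemma \ref{lem:ck}(1), it suffices to show that pushforwards of monomials from $\Mcal_\Gamma$ generate universally on each stratum. The order of $\Aut\Gamma$ is a unit by Lemma \ref{lem:graph}. Moreover
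\[\sum_v(2g_v-2+n_v)=2g-2+n\leq12.\]
The stacks $\Mcal_{0,m}$ are open in affine spaces. So Propositions \ref{prop:g1} and \ref{prop:open}, with Lemma \ref{lem:ck}(3) and (4), settle every graph except those having a vertex $v$ of genus one and valence $11$ or $12$.

If $n_v=12$, then $g\geq3$ and $v$ is the only vertex, so it has at least two loops. If $n_v=11$ and $v$ has no loop, then $g\geq3$ and there is exactly one other vertex, of type $(0,3)$ or $(1,1)$. The genus forces it to be of type $(0,3)$, joined to $v$ by three edges.

In all cases $\Aut\Gamma$ contains a subgroup $H=(\ZZ/2)^{n_v-10}$ that acts by disjoint transpositions at $v$, and trivially on the other factors of $\Mcal_\Gamma$. Proposition \ref{prop:g1} applies to $[\Mcal_{1,n_v}/H]$. We conclude by using the cover $[\Mcal_\Gamma/H]$ of the stratum.
\end{proof}

\begin{proof}[Proof of the main theorem]
Part (1) is Proposition \ref{prop:gens}. Lemma \ref{lem:diag}(2), applied at a large prime, shows that a class is torsion exactly when its intersection numbers with decorated strata vanish. The other assertions can be checked over $\ZZ_{(p)}$, for each prime $p>g+1$. By Lemma \ref{lem:aut}, the stack $\Mbar_{g,n}$ satisfies the hypotheses of Theorem \ref{thm:patch}.

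Let $s$ be a $p$-sector. If $\Gamma$ has a vertex $v\neq v_0$, then $v_0$ contributes at least $3$ to $2g-2+n$, so $2g_v+n_v\leq11$. By Proposition \ref{prop:gens}, decorated strata generate universally on $M_s$. By Proposition \ref{prop:sectors} and Lemma \ref{lem:diag}, the module $A^*(M_s)$ is free and has a perfect pairing with values in $\ZZ_{(p)}$. So the residues are well defined. They detect homogeneous elements of the torsion subgroup
\[t\cdot\big(A^*(M_s)/p\big)[t]\subseteq A^*(B\mu_p\times M_s).\]

By Proposition \ref{prop:sectors}, the group $A^*(I_p\Mbar_{g,n})$ injects into $\bigoplus_sA^*(B\mu_p\times M_s)$. Since $B\mu_p$ is elementary, the same proposition shows that $I_p\Mbar_{g,n}$ has the CKgP. Theorem \ref{thm:patch} now gives (2) and (3). It also shows that the $p$-primary torsion is killed by $p$. For $p>2g+1$ there are no sectors, and this torsion is zero.

If $p\leq2g+1$, a sector exists. Attach to $F$ a curve of type $(g-h,n+1)$ or, if that type is unstable, put the $n\leq1$ markings on $F$ itself. At a point of $M_s$, the class $\lambda_h$ restricts to a nonzero multiple of $t^h$, because $F$ has no invariant differentials. So its high powers are nonzero torsion classes. This proves (4).
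\end{proof}

\subsection{Computation of residues}\label{sec:residues}
The excess intersection formula of \cite[Appendix A]{GP} has integer coefficients. It computes the product of two decorated strata, and the pullback of a decorated stratum along a gluing map. Integrals of decorated strata are computed by Faber's algorithm \cite{Fab}.

To evaluate $\iota_s^*$, it remains to restrict classes along $B\mu_p\to\Mbar_{h,n_{v_0}}$. Boundary classes restrict to zero. Let $w_1,w_2,w_3$ be the weights on the cotangent lines at the fixed points of $F$, and let $e_1,\dots,e_h$ be the weights on $H^0(\omega_F)$. Then
\[\psi_k\mapsto w_kt,\qquad c(\EE)\mapsto\prod_{k=1}^h(1+e_kt),\qquad \kappa_m\mapsto-\sum_{k\text{ unmarked}}w_k^m\,t^m\quad(m\geq1).\]
The last formula is the localisation formula on $F$, for the $\kappa$ classes defined by the log canonical bundle.

\subsection{Additive structure and Mumford's relation}
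Mumford's relation $c(\EE\oplus\EE^\vee)=1$ holds rationally \cite{Mum}. The residues measure its failure over $\Lambda_g$.

\begin{corollary}\label{cor:mumford}
Let $(g,n)$ satisfy \eqref{eq:range}, and let $m\geq1$. Over $\Lambda_g$, the class $c_m(\EE\oplus\EE^\vee)$ has order $m+1$ if $m+1$ is a prime with $g+1<m+1\leq2g+1$. It vanishes otherwise.
\end{corollary}
\begin{proof}
The class is torsion. For a $p$-sector $s$, Mumford's relation holds on the factors of $M_s$ over $\ZZ_{(p)}$, since their Chow rings are torsion-free. Each nontrivial character of $\mu_p$ occurs once in $H^1(F)$. So the total class restricts to $\prod_{e\in\FF_p^\times}(1+et)=1-t^{p-1}$. Now apply parts (2) and (4) of the main theorem.
\end{proof}

\begin{corollary}\label{cor:high}
Let $(g,n)$ satisfy \eqref{eq:range}, let $p>g+1$, and let $i>3g-3+n$. Over $\ZZ_{(p)}$, restriction gives an isomorphism
\[A^i(\Mbar_{g,n})\simeq A^i(I_p\Mbar_{g,n})^{\Aut(\mu_p)}.\]
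\end{corollary}
\begin{proof}
Both Chow groups agree with cohomology. A finite group with a Sylow subgroup of order $p$ has the same $p$-local cohomology as the normaliser of that subgroup. Push both constant sheaves forward to the coarse space of $\Mbar_{g,n}$ and compare stalks. The fibre of the restriction map is the extension by zero of $\ZZ_{(p)}$ from the locus of curves with no automorphism of order $p$. This sheaf has no cohomology in degrees above $2(3g-3+n)$.
\end{proof}

\begin{example}
The only stable curve of genus two with an automorphism of order $5$ is $y^2=u^5+1$. Over $\ZZ[\frac16]$ we find that $A^i(\Mbar_2)=\ZZ/5$ for $i\geq4$, that $\lambda_1^2=2\lambda_2$, and that $\lambda_2^2$ has order $5$. This agrees with the presentation in \cite{Lar}.

For $\Mbar_4$ the only relevant prime is $7$, and $F$ is the Klein quartic or $y^2=u^7+1$. The normaliser of $\mu_7$ has one orbit on the fixed points of the first curve and two on those of the second. For each of these three orbits, we can attach an elliptic tail at a point of the orbit, or glue the other two fixed points. In high degree the first choice contributes $(\ZZ/7)^2$ and the second $\ZZ/7$. Therefore
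\[A^i(\Mbar_4)\otimes\ZZ[\tfrac1{30}]\simeq(\ZZ/7)^9\qquad\text{for all }i\geq10.\]
\end{example}

\end{document}
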